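\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ad}{\mathbf{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}

\title{Points of bounded height on blow-ups of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the blow-up of a smooth quadric of dimension $n\ge5$ over $\QQ$ along the smooth intersection of a smooth hyperplane section with a hypersurface of degree $k\ge2$. We prove Manin's conjecture for $X$, with Peyre's constant and equidistribution, together with its analogues for Campana points and for integral points. There is no restriction on $k$ in terms of $n$. For $k<n$, these are Fano varieties with finite automorphism group. We parameterise the points by Kneser neighbours of a quadratic lattice and show that few of these neighbours contain short vectors.
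\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

According to Manin's conjecture \cite{FMT,BM}, a Fano variety of Picard rank $r$ has about $cB(\log B)^{r-1}$ rational points of anticanonical height at most $B$ outside an exceptional set. Peyre \cite{Pey} predicted the constant $c$ and the adelic distribution of these points. A corresponding prediction for integral points grew out of work of Chambert-Loir and Tschinkel \cite{CLT10}; see also \cite{San}. Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado \cite{PSTV} formulated a conjecture for Campana points, which lie between rational and integral points.

Most known cases come from one of three sources. \emph{Harmonic analysis} applies in the presence of a group with a dense orbit; see \cite{FMT,BT,CLT02} and the recent preprint \cite{TTT}. The \emph{circle method} applies when the dimension is large compared with the degrees of the equations \cite{Bir,BY}. \emph{Universal torsors} and lattice point counting have been effective for varieties of small dimension or with special equations, both for rational points \cite{Bre,BBDG,BBH} and for integral points \cite{Wil,DW}.

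The closest predecessor of our result concerns the blow-up of $\PP^n$ along a smooth hypersurface in a hyperplane. Chambert-Loir and Tschinkel \cite{CLT00} proved Manin's conjecture for it, whatever the degree of the hypersurface. Its integral and Campana points are covered by \cite{CLT12,PSTV}. These proofs depend on the fact that translations fix the hyperplane at infinity pointwise, and so act on the blow-up.

In this paper we replace $\PP^n$ by a quadric. No group of positive dimension then survives the blow-up, unless the centre is itself a quadric; for a threefold of the latter kind, see \cite{BBDG}. The degree of the centre may be close to the dimension or far larger, so the circle method cannot be applied directly either. Nevertheless we prove all three conjectures for these varieties in every dimension $n\ge5$. We know of no earlier result for them.

\subsection{The counting problem}
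Let $n\ge5$ and $k\ge2$. Let $q\in\ZZ[x_0,\dots,x_n]$ be a nondegenerate quadratic form, of any signature. Let $F\in\ZZ[x_0,\dots,x_n]$ be a form of degree $k$ such that $q=F=0$ is smooth of codimension two in $\PP^n$. In $\PP^{n+1}$, with coordinates $(x:w)$, consider
\[
Y=\{q(x)=w^2\},\qquad Q=Y\cap\{w=0\},\qquad Z=Q\cap\{F(x)=0\}.
\]
Every smooth quadric over $\QQ$ with a smooth hyperplane section can be written as $(Y,Q)$. Let $\pi\colon X\to Y$ be the blow-up along $Z$, let $E$ be the exceptional divisor, and let $D$ be the strict transform of $Q$. We count points on the affine quadric
\[
U=X\setminus(D\cup E)=\{u\in\mathbb A^{n+1}\mid q(u)=1\}.
\]

We have $\Pic X=\ZZ D\oplus\ZZ E$ and $-K_X=nD+(n-1)E$. The nef cone is spanned by $D+E$ and $kD+(k-1)E$. These classes contract $E$ and $D$, respectively, so $D$ and $E$ span the effective cone. In particular, $X$ is Fano exactly when $k<n$. An automorphism of $X$ is determined, up to $w\mapsto-w$, by a projective automorphism of $Z$, and there are only finitely many of those.

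Fix $m\in\{1,2,\dots\}\cup\{\infty\}$ and put $a=n-1+1/m$, where $1/\infty=0$. The log-anticanonical class of the orbifold $(X,(1-1/m)D)$ is $aD+(n-1)E$. For finite $m$ it is ample exactly when $k\le m(n-1)$. For $m=\infty$ it is big and nef.

Let $S$ be any finite set of primes containing $2$, outside which $q$ is nondegenerate and $Z$ has good reduction. The construction above gives a smooth model $\mathcal X\supset\mathcal D,\mathcal E$ away from $S$. We give $\mathcal O(D)$ and $\mathcal O(E)$ the model metrics at $p\notin S$, and arbitrary continuous metrics at $v\in S_\infty=S\cup\{\infty\}$. In terms of the canonical sections $s_D,s_E$, the log-anticanonical height on $U$ is
\[
H=\prod_vH_v,\qquad H_v=\norm{s_D}_v^{-a}\,\norm{s_E}_v^{-(n-1)}.
\]

For $p\notin S$, let $\varphi_p$ be the indicator function of the points of $U(\QQ_p)$ whose intersection multiplicity with $\mathcal D$ is zero or at least $m$. For $v\in S_\infty$, let $\varphi_v\colon X(\QQ_v)\to\RR_{\ge0}$ be continuous. If $m=\infty$, we require $\varphi_p$ to vanish near $D(\QQ_p)$ for $p\in S$. Put $\varphi=\prod_v\varphi_v$ and
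\[
N(B)=\sum_{u\in U(\QQ),\ H(u)\le B}\varphi(u).
\]
This counts rational points if $m=1$, Campana points if $1<m<\infty$, and integral points of $X\setminus D$ if $m=\infty$.

The form $\mathrm du/\mathrm dq$ on $U$ has divisor $-nD-(n-1)E$ on $X$. Let $\mu_v$ be the associated measure on $U(\QQ_v)$. Then $\tau_v=\norm{s_D}_v^n\norm{s_E}_v^{n-1}\mu_v$ is the Tamagawa measure of $X(\QQ_v)$. The residue measure $\tau_D$ on $D(\RR)$ is defined by
\[
\lim_{\eps\to0^+}\eps\int_{X(\RR)}f\,\norm{s_D}_\infty^{\eps-1}\,\mathrm d\tau_\infty=2\int_{D(\RR)}f\,\mathrm d\tau_D
\]
for continuous $f$. Put $\sigma_v=\int\varphi_vH_v^{-1}\,\mathrm d\mu_v$, except that $\sigma_\infty=2\int\varphi_\infty\,\mathrm d\tau_D$ when $m=\infty$.

\begin{theorem}\label{thm:main}
Let $n\ge5$ and $k\ge2$. As $B\to\infty$, we have $N(B)=(c+o(1))B\log B$, where
\[
c=\frac{\sigma_\infty}{ma(n-1)}\prod_p\Bigl(1-\frac1p\Bigr)^2\sigma_p\quad\text{if }m<\infty,
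\qquad
c=\frac{\sigma_\infty}{(n-1)^2}\prod_p\Bigl(1-\frac1p\Bigr)\sigma_p\quad\text{if }m=\infty.
\]
The products converge absolutely.
\end{theorem}

The case $m=\infty$ has an elementary form. Choose the metrics so that $\norm{s_D}_v\norm{s_E}_v=|w|_v/\norm x_v$. For $p\in S$, let $\varphi_p$ detect the condition $|F(x)|_p\le|w|_p$ for primitive $x$.

\begin{cor}
The number of primitive $x\in\ZZ^{n+1}\cap[-T,T]^{n+1}$ such that $q(x)$ is the square of a positive integer dividing $F(x)$ is $(c'+o(1))T^{n-1}\log T$. The constant $c'$ is positive if $q$ is indefinite and the conditions can be satisfied over every $\ZZ_p$.
\end{cor}

\subsection{The expected asymptotic formula}
The Galois action on the geometric Picard group of $X$ is trivial. Being birational to a quadric, $X$ satisfies the Hasse principle and weak approximation. The description of the effective cone gives $\alpha(X)=1/(n(n-1))$. Hence, for $m=1$ and $\varphi=1$, the constant $c$ is Peyre's. Enlarging $S$ and varying $\varphi$ gives the following.

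\begin{cor}
The Manin--Peyre conjecture holds for $X$, with exceptional set $D\cup E$, for every adelic metric on $-K_X$. If $X(\QQ)\neq\emptyset$, the points of $U(\QQ)$ of bounded height equidistribute in $X(\Ad)$ with respect to the Tamagawa measure.
\end{cor}

For $1<m<\infty$ we have $H_v^{-1}\mu_v=\norm{s_D}_v^{1/m-1}\tau_v$, and $1/(ma(n-1))$ is the effective cone constant of the orbifold. So $c$ is the constant of \cite[Conjecture 1.1]{PSTV}. The Brauer group correction proposed in \cite{CLTT} is trivial here, because $U$ has no nonconstant Brauer classes \cite{CTX}.

For $m=\infty$ and $D(\RR)\ne\emptyset$, the group $\Pic(X\setminus D)$ has rank one and the real Clemens complex is a point. The order $B\log B$ and the residue measure are then those expected from \cite{CLT10,CLT12}.

\subsection{Strategy of the paper}
The universal torsor of $X$ is given by
\begin{equation}\label{eq:torsor}
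q(x)=d^2e^2,\qquad F(x)=dz,\qquad x\ne0,\quad(e,z)\ne(0,0),
\end{equation}
where $d$ and $e$ cut out $E$ and $D$. As in \cite{Wil,DW}, integrality means that the boundary variable $e$ is a unit. For Campana points, $e$ is $m$-full. The difficulty is that $d$ can be as large as $x$, so that the congruence $F(x)\equiv0\bmod d$ has a very large modulus.

In Section~\ref{sec:torsor} we fix $d$ and the point $\nu\in Z(\ZZ/d\ZZ)$ to which $x$ reduces. Then $y=x/d$ lies in a Kneser neighbour $L_\nu$ of $\ZZ^{n+1}$ \cite{Kne}, and \eqref{eq:torsor} becomes the single equation $q(y)=e^2$. The restriction of $q$ to $L_\nu$ is integral and has the same determinant for all $d$ and $\nu$. Browning and Heath-Brown \cite{BHB} used these lattices, and a study of their successive minima, to prove the upper bounds in their geometric sieve for quadrics.

An asymptotic formula requires control of the lattices $L_\nu$ with a total loss smaller than one factor of $\log B$. We obtain this in Section~\ref{sec:lattices}. A short vector of $L_\nu$ is isotropic, so it gives a rational point of $Q$. Either this point lies on $Z$, and dimension growth bounds apply, or it leads to a divisor sum over $Q$.

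In Section~\ref{sec:sum} we sum over $d$, $\nu$ and $e$, and compare $N(B)$ with an adelic volume. This volume is evaluated in Section~\ref{sec:const}.

\subsection{Notation}
Put $\Lambda=\ZZ^{n+1}$ and $\langle x,y\rangle=q(x+y)-q(x)-q(y)$. For a lattice $L$, write $L_p=L\otimes\ZZ_p$ and $\widehat L=\prod_pL_p$. We use the maximum norm $\norm\cdot_p$ on $\QQ_p^{n+1}$. On $\RR^{n+1}$ we use a Euclidean norm $|\cdot|=\norm\cdot_\infty$, scaled so that $|q(y)|\le|y|^2$ and $|x|\ge1$ for all nonzero $x\in\Lambda$. We write $\lambda_1(L)$ for the length of a shortest nonzero vector, and $\lambda(L)=\min\{1,\lambda_1(L)\}$.

Let $\cN$ be the set of positive integers without prime factors in $S$; the letter $d$ always denotes an element of $\cN$. Let $\cM$ be the set of positive integers $e$ such that $v_p(e)=0$ or $v_p(e)\ge m$ for each $p\notin S$. The divisor function is $\tau$. Implied constants may depend on $q,F,S,m$, the metrics, $\varphi$ and $\eps$.

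\section{Passage to a universal torsor}\label{sec:torsor}

\subsection{Kneser neighbours}
Let $Z(d)\subset\PP^n(\ZZ/d\ZZ)$ be the set of solutions of $q=F=0$, and put $\rho(d)=\#Z(d)$. The function $\rho$ is multiplicative. By Hensel's lemma and the Lang--Weil estimate,
\[
\rho(p^l)=p^{(n-2)(l-1)}\rho(p),\qquad \rho(p)=p^{n-2}\bigl(1+O(p^{-1/2})\bigr).
\]
Hence, if $t$ is $1$ or a prime,
\begin{equation}\label{eq:rho}
\sum_{d\le R,\ t\mid d}\rho(d)\ll R^{n-1}/t.
\end{equation}
For $p\notin S$, the reduction of $Z$ is geometrically integral. It spans $\PP^n$ because $k\ge2$. Therefore
\begin{equation}\label{eq:hyp}
\#\{\nu\in Z(p)\mid\langle y,\nu\rangle=0\}\ll p^{n-3}\qquad(y\in\Lambda_p\setminus p\Lambda_p).
\end{equation}

Let $\nu\in Z(d)$, and let $p^l\,\|\,d$ with $l\ge1$. Lift $\nu\bmod p^l$ to a primitive $\xi\in\Lambda_p$ with $q(\xi)=0$. Choose $\xi^*\in\Lambda_p$ with $q(\xi^*)=0$ and $\langle\xi,\xi^*\rangle=1$. Then $\Lambda_p=\ZZ_p\xi\oplus\Lambda_p'\oplus\ZZ_p\xi^*$, where $\Lambda_p'$ is the orthogonal complement of $\xi$ and $\xi^*$. Put
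\begin{equation}\label{eq:L}
L_{\nu,p}=p^{-l}\ZZ_p\xi\oplus\Lambda_p'\oplus p^l\ZZ_p\xi^*.
\end{equation}
Together with $L_{\nu,p}=\Lambda_p$ for $p\nmid d$, this defines a lattice $L_\nu\subset\QQ^{n+1}$.

\begin{lemma}\label{lem:kneser}
\begin{enumerate}
\item Let $p^l\,\|\,d$ with $l\ge1$, and let $x\in\Lambda_p$ be primitive with $p^{2l}\mid q(x)$. Then $x$ reduces to $\nu$ modulo $p^l$ if and only if $p^{-l}x\in L_{\nu,p}$.
\item The lattice $L_\nu$ depends only on $\nu$. It has covolume $1$, and $d\Lambda\subset L_\nu\subset d^{-1}\Lambda$. Both $q(y)$ and $F_\nu(y)=F(dy)/d$ have integer coefficients in a basis of $L_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=\alpha\xi+x'+\beta\xi^*$, so that $q(x)=\alpha\beta+q(x')$. Then $x$ reduces to $\nu$ exactly when $p^l$ divides $x'$ and $\beta$. In this case $\alpha$ is a unit, and $p^{2l}\mid q(x)$ forces $p^{2l}\mid\beta$. This proves (1).

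We have $L_{\nu,p}=p^{-l}\ZZ_p\xi+\{y\in\Lambda_p\mid\langle y,\xi\rangle\equiv0\bmod p^l\}$. By (1), this lattice contains $p^{-l}\widetilde\xi$ for every other isotropic lift $\widetilde\xi$. So it is independent of the choices. For $y\in L_{\nu,p}$ we have $dy=\alpha\xi+p^ly'$, where $\alpha\in\ZZ_p$ and $y'\in\Lambda_p$ depend linearly on $y$. As $p^l\mid F(\xi)$, the coefficients of $F(dy)$ are divisible by $p^l$. The other claims are immediate from \eqref{eq:L}.
\end{proof}

\subsection{The parameterisation and the height}
For $\nu\in Z(d)$ and an integer $e\ge1$, let
\[
\mathcal Y(\nu,e)=\{y\in\RR^{n+1}\times\widehat L_\nu\mid q(y)=e^2\}.
\]
We give this set the product $\mu_e$ of the local measures $|\mathrm dy/\mathrm dq|_v$, and we give $U(\Ad)$ the measure $\mu=\prod_v\mu_v$. Consider the coprimality conditions
\begin{equation}\tag{$C_p$}
dy\notin p\Lambda_p,\quad\text{and, if $p\notin S$,}\quad p\nmid e\ \text{ or }\ p\nmid F_\nu(y).
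\end{equation}
For fixed $\nu$ and $e$, the condition $(C_p)$ depends only on $y$ modulo $pL_{\nu,p}$. For $v\in S_\infty$, put $h_v(u)=H_v(u)\norm u_v^{-a}$. Put $h=\prod_{v\in S_\infty}h_v$ and $\varphi_S=\prod_{v\in S_\infty}\varphi_v$.

\begin{prop}\label{prop:param}
The map $y\mapsto u=y/e$ is a measure-preserving bijection
\[
\bigsqcup_{d\in\cN}\ \bigsqcup_{\nu\in Z(d)}\ \bigsqcup_{e\ge1}\ \{y\in\mathcal Y(\nu,e)\mid (C_p)\text{ holds for all }p\}\longrightarrow U(\Ad).
\]
The elements $y\in L_\nu$ correspond to $U(\QQ)$. Moreover,
\[
\varphi(u)=\mathbf 1_{\cM}(e)\,\varphi_S(u),\qquad H(u)=d^{n-1}|y|^a\,h(u).
\]
\end{prop}

\begin{proof}
Let $u\in U(\Ad)$. Since $q(u)=1$, we have $\norm u_p\ge1$ for all $p$. So $w=\prod_p\norm u_p$ is the unique positive integer for which $x=wu$ is primitive at every prime. Let $d$ be the largest element of $\cN$ dividing $w$ and $F(x)$, and let $e=w/d$. Then $x$ reduces to some $\nu\in Z(d)$. By Lemma~\ref{lem:kneser}, $y=x/d$ lies in $\mathcal Y(\nu,e)$, and it satisfies every $(C_p)$. Conversely, these conditions determine $de$, then $d$, and then $\nu$ from $u$. The measures agree by the product formula.

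For $p\notin S$ we have $\norm{s_E}_p=|d|_p$ and $\norm{s_D}_p=|e|_p$. This gives the formula for $\varphi$. If $e_0$ is the largest divisor of $e$ in $\cN$, it also gives $\prod_{p\notin S}H_p=e_0^ad^{n-1}$. Finally $\prod_{v\in S_\infty}\norm u_v=|y|/e_0$, because $\norm y_p=1$ for $p\in S$.
\end{proof}

Since $s_Ds_E=\pi^*w$, the function $\norm{s_D}_v\norm{s_E}_v\norm u_v$ extends to a positive continuous function on $X(\QQ_v)$. Since $w$ and $F$ generate the ideal of $Z$, we get
\begin{equation}\label{eq:delta}
\norm{s_E}_v\asymp\delta_v:=\max\Bigl\{\frac{|e|_v}{\norm y_v},\frac{|F(y)|_v}{\norm y_v^k}\Bigr\},
\qquad
\norm{s_D}_v\asymp\frac{|e|_v}{\delta_v\norm y_v},
\qquad
h_v\asymp\delta_v^{1/m}
\end{equation}
for $v\in S_\infty$. Put $\delta=\prod_{v\in S_\infty}\delta_v$. Each $\delta_v$ is bounded above, and $\delta\ge1/|y|$. In particular, $H\gg(d|y|)^{n-1}\ge1$.

\section{Counting on the neighbours}\label{sec:lattices}

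\subsection{A single lattice}
In this subsection $L$ is any of the lattices $L_\nu$, and $\lambda=\lambda(L)$. Choose rational coordinates in which
\[
q=\sum_{i=1}^{s}\alpha_i\beta_i+\sum_lc_l\gamma_l^2,
\]
where the $c_l$ are integers and the second sum is anisotropic over $\QQ$.

\begin{lemma}\label{lem:reduction}
We can write $L=g_0\,t\,L_0$. Here $L_0$ belongs to a fixed finite set of lattices in $\QQ^{n+1}$, and $g_0$ belongs to a fixed compact subset of $\mathrm O(q)(\RR)$. The map $t$ sends $(\alpha_i,\beta_i,\gamma_l)$ to $(t_i\alpha_i,t_i^{-1}\beta_i,\gamma_l)$, where $1\le t_i\ll1/\lambda$.
\end{lemma}

\begin{proof}
Integral quadratic lattices of given rank and nonzero determinant form finitely many isometry classes. So $L=gL_1$, with $g\in\mathrm O(q)(\QQ)$ and $L_1$ in a finite set. By reduction theory \cite[\S\S12--15]{Bor}, $\mathrm O(q)(\RR)$ is covered by finitely many sets $\mathfrak S\,g_1\Gamma$, where $\mathfrak S$ is a Siegel set, $g_1\in\mathrm O(q)(\QQ)$, and $\Gamma$ is the stabiliser of $L_1$. Every element of $\mathfrak S$ is a bounded element times an element $t$ of the maximal split torus. Exchanging $\alpha_i$ and $\beta_i$ where necessary, we may assume $t_i\ge1$. As $L_0$ contains a bounded nonzero vector on the $\beta_i$-axis, $\lambda\ll1/t_i$.
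\end{proof}

Put $j=\lfloor n/2\rfloor$.

\begin{lemma}\label{lem:crude}
For $T\ge1$ and $e\ge1$, there are $O(T^{n-1+\eps}\lambda^{-j})$ vectors $y\in L$ with $q(y)=e^2$ and $|y|\le T$.
\end{lemma}

\begin{proof}
After clearing bounded denominators, it suffices to count integer solutions of $\sum\alpha_i\beta_i+\sum c_l\gamma_l^2=M$, for a given $M\neq0$, with
\[
\alpha_i\ll T/t_i,\qquad\beta_i\ll Tt_i,\qquad\gamma_l\ll T.
\]
Fix the set $I$ of indices with $\alpha_i=0$. The equation then involves $r=n+1-2\#I$ variables. As $M\ne0$, we have $r\ge1$, so $\#I\le j$. The $\beta_i$ with $i\in I$ can be chosen in $O((T/\lambda)^{\#I})$ ways.

For $i\notin I$, the product $\alpha_i\beta_i$ is $O(T^2)$. It takes each nonzero value $O(T^\eps)$ times, and the value zero $O(T)$ times. Solving for one term of the equation therefore shows that it has $O(T^{r-1+\eps})$ solutions. This proves the claim if $I\neq\emptyset$.

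Let $I=\emptyset$. If $s\ge1$, there are $O(T^{r-2+\eps})$ solutions with $\beta_1\ne0$, and $O(T\cdot T^{r-3+\eps})$ with $\beta_1=0$. If $s=0$, then $q$ is definite, and $c_1\gamma_1^2+c_2\gamma_2^2$ takes each value $O(T^\eps)$ times. In both cases the total is $O(T^{n-1+\eps})$.
\end{proof}

A \emph{weight of size $T$ and complexity $K$} on $L$ is a function $W(y)=f(y/T)\psi(y)$ on $\RR^{n+1}\times\widehat L$, where $T,K\ge1$ and:
\begin{itemize}
\item $f\colon\RR^{n+1}\to[0,1]$ is smooth and supported in the unit ball, with derivatives of order at most $n+2$ bounded by $K$;
\item $\psi\colon\widehat L\to[0,1]$ is periodic modulo some $M\le K$.
\end{itemize}
For $L=L_\nu$, put
\[
r(\nu,e;W)=\sum_{y\in L_\nu,\ q(y)=e^2}W(y),\qquad r^*(\nu,e;W)=\int_{\mathcal Y(\nu,e)}W\,\mathrm d\mu_e.
\]

\begin{lemma}\label{lem:circle}
There are $A,\eta_0>0$ such that, uniformly in $\nu$, $e$ and $W$,
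\[
r(\nu,e;W)-r^*(\nu,e;W)\ll(K/\lambda)^AT^{n-1-\eta_0},\qquad r^*(\nu,e;W)\ll T^{n-1}.
\]
Moreover, $L$ has $O(T^{n-1}(1+\lambda^{-A}T^{-\eta_0}))$ isotropic vectors of length at most $T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reduction}, we are counting points of a fixed lattice $L_0$ with the weight $W\circ g_0t$. This is the classical circle method for one quadratic form in at least five variables \cite{Bir}. We only need to check that the losses are polynomial in $K_1=K/\lambda$.

The function $f\circ g_0t$ is supported in a ball of radius $O(K_1)$, and its derivatives of order at most $n+2$ are $O(K_1^{n+2})$. By Fourier inversion, the weight is a superposition of linear phases of total mass $O(K_1^{O(1)})$. Weyl differencing removes linear phases. Hence $\Theta(\vartheta)=\sum_{y\in L}W(y)\exp(2\pi i\vartheta q(y))$ satisfies
\[
\Theta(\vartheta)\ll K_1^{O(1)}T^{n+1+\eps}\bigl(b^{-1}+T^{-1}+bT^{-2}\bigr)^{(n+1)/2}
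\]
whenever $|\vartheta-b'/b|\le b^{-2}$ and $\gcd(b,b')=1$. So the complement of the arcs $b\le T^{1/10}$, $|\vartheta-b'/b|\le T^{-19/10}$ contributes $O(K_1^{O(1)}T^{n-1-\eta_0})$.

These arcs have total measure $O(T^{-17/10})$. On them, replacing the sum over each residue class modulo $bM$ by an integral changes $\Theta$ by $O(K_1^{O(1)}T^{n+1/5})$. The same differencing bounds the tails of the singular series and integral by $O(K_1^{O(1)}T^{-\eta_0})$. All of this is uniform in the integer represented, including zero. If that integer is $e^2$, the completed main term is $r^*$.

For $\psi=1$, Gauss sums show that the $p$-adic density is $1+O(p^{-3/2})$, uniformly in $L$ and in the integer represented. The real density of a ball of radius $T$ is $O(T^{n-1})$. This gives the two upper bounds.
\end{proof}

\subsection{Short vectors}
Let $Q[T]$ be the set of primitive $x\in\Lambda$ with $q(x)=0$ and $|x|\le T$. We need one estimate for those with $F(x)=0$, and one for the rest.

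We use two forms of dimension growth for an integral projective variety $V\subset\PP^n_\QQ$. If $\deg V\ge5$, then $V$ has $O(T^{\dim V})$ rational points of height at most $T$ \cite[Theorem 1]{CCDN}. If $\deg V=4$, it has $O(T^{\dim V+\eps})$ such points, with a constant depending only on $n$ and $\eps$ \cite[Theorem 0.3]{Sal}.

\begin{lemma}\label{lem:onZ}
There are $O(T^{n-2})$ vectors $x\in Q[T]$ with $F(x)=0$.
\end{lemma}

\begin{proof}
As $\deg Z=2k$, only the case $k=2$ needs an argument. Let $T$ be large. Choose a prime $p\notin S$ between $CT^{(n+1)/(n+2)}$ and twice this number, where $C$ is a large constant. Lift $\nu\in Z(p)$ to $\xi\in\Lambda_p$ with $q(\xi)=F(\xi)=0$. The vectors $x$ that reduce to $\nu$ lie in
\[
\Gamma_\nu=\Lambda\cap\{\alpha\xi+py\mid\alpha\in\ZZ_p,\ y\in\Lambda_p,\ \nabla q(\xi)\cdot y\equiv\nabla F(\xi)\cdot y\equiv0\bmod p\}.
\]
This lattice has index $p^{n+2}$ in $\Lambda$, and $q$ and $F$ are divisible by $p^2$ on it. By the choice of $p$, its vectors of length at most $T$ lie in a hyperplane. Their coordinates in a reduced basis are $O(T/\lambda_1(\Gamma_\nu))$.

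By the Lefschetz theorem, the geometric Picard group of $Z$ is generated by $\mathcal O(1)$. So every hyperplane section of $Z$ is integral, of degree four and dimension $n-3$. Hence $\nu$ contributes $O((T/\lambda_1(\Gamma_\nu))^{n-3+\eps})$ vectors.

Fix a small $c_0>0$. The $\nu$ with $\lambda_1(\Gamma_\nu)\ge c_0p$ contribute $O(pT^{n-3+\eps})$ in total. For every other $\nu$, a shortest vector of $\Gamma_\nu$ is primitive in $\Lambda$, satisfies $q=F=0$, and determines $\nu$. So there are $O(T_1^{n-2+\eps})$ such $\nu$ with $\lambda_1(\Gamma_\nu)\le T_1$. Summing over dyadic $T_1\ll p$ gives $O(pT^{n-3+\eps})$ again, and this is $O(T^{n-2})$.
\end{proof}

For $F(x)\neq0$, let $F_0(x)$ be the largest divisor of $F(x)$ in $\cN$. The next proof follows the method of Erd\H os \cite{Erd}.

\begin{lemma}\label{lem:div}
For $T\ge1$, we have $\displaystyle\sum_{x\in Q[T],\ F(x)\ne0}\tau(F_0(x))\ll T^{n-1}(\log 2T)^{1+\eps}$.
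\end{lemma}

\begin{proof}
Let $T$ be large, so that $F_0(x)\le T^{k+1}$. If $d\mid F(x)$, then $x/d$ is an isotropic vector of some $L_\nu$ with $\nu\in Z(d)$, and $\lambda(L_\nu)\ge1/d$. By Lemma~\ref{lem:circle}, there is $\gamma>0$ such that
\begin{equation}\label{eq:level}
\#\{x\in Q[T]\mid d\text{ divides }F(x)\}\ll T^{n-1}\rho(d)d^{1-n}\qquad(d\le T^\gamma).
\end{equation}
The van der Corput--Landreau inequality \cite{Lan} states that $\tau(b)\ll_r\sum_{d\mid b,\ d\le b^{1/r}}\tau(d)^r$ for every positive integer $r$. Squaring it and using \eqref{eq:level}, we get
\begin{equation}\label{eq:second}
\sum_x\tau(F_0(x))^2\ll T^{n-1}(\log T)^{O(1)}.
\end{equation}

Define $P$ by $\log T/\log P=\frac{\eps}{k+1}\log\log T$. Write $F_0(x)=b_1b_2$, where $b_1$ contains exactly the prime factors up to $P$. Then $b_2$ has at most $\eps\log\log T$ prime factors, so $\tau(b_2)\le(\log T)^\eps$. By \eqref{eq:level}, the $x$ with $b_1\le T^\gamma$ contribute
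\[
\ll T^{n-1}(\log T)^\eps\sum_{d\le T^\gamma}\rho(d)d^{1-n}\ll T^{n-1}(\log T)^{1+\eps}.
\]
If $b_1>T^\gamma$, then $b_1$ has a divisor in $(T^{\gamma/2},T^\gamma]$. Put $\sigma=C/\log P$. By \eqref{eq:level} and Rankin's trick, the number of such $x$ is
\[
\ll T^{n-1-\gamma\sigma/2}\prod_{p\le P,\ p\notin S}\ \sum_{l\ge0}\rho(p^l)p^{l(1-n+\sigma)}
\ll_CT^{n-1}(\log T)^{1-C\gamma\eps/(2k+2)}.
\]
For large $C$, their contribution is $O(T^{n-1})$ by \eqref{eq:second} and the Cauchy--Schwarz inequality.
\end{proof}

Put
\[
\kappa=j+\tfrac12,\qquad\theta=1-\frac2{n(n-1)}.
\]
The hypothesis $n\ge5$ gives $\kappa<n-2$. The essential feature of the next bound is that $\theta<1$.

\begin{prop}\label{prop:moment}
For $R\ge1$, we have $\displaystyle\sum_{d\le R}\ \sum_{\nu\in Z(d)}\lambda(L_\nu)^{-\kappa}\ll R^{n-1}(\log2R)^\theta$.
\end{prop}

\begin{proof}
Let $R$ be large and put $\ell=\log R$. For $0<\Delta<1$, let $G(\Delta)$ be the number of pairs $(d,\nu)$ with $d\le R$ and $\lambda(L_\nu)\le\Delta$. We claim that
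\begin{equation}\label{eq:tail}
G(\Delta)\ll R^{n-1}\bigl(\Delta^{n-2}\ell^{1/n}+\Delta^{n-1}\ell^{1+1/n}\bigr).
\end{equation}

For such a pair, let $y$ be a shortest nonzero vector of $L_\nu$. Then $q(y)$ is an integer with $|q(y)|<1$, so $q(y)=0$. Write $y=(b/d_0)x$, where $x\in\Lambda$ is primitive and $b,d_0$ are coprime positive integers. Then $d=d_0d_1$ for an integer $d_1$, and $x\in Q[\Delta d_0/b]$. In particular $b\le R$. From \eqref{eq:L} we read off two facts.
\begin{itemize}
\item If $p^i\,\|\,d_0$ with $i\ge1$, then $x\in p^iL_{\nu,p}$, so $x$ reduces to $\nu$ modulo $p^i$. Hence $d_0\mid F(x)$.
\item If $p\mid d$ and $p\nmid bd_0$, then $x\in L_{\nu,p}$, so $\langle x,\nu\rangle\equiv0\bmod p$.
\end{itemize}

Fix $(x,b,d_0)$. By these facts and \eqref{eq:hyp}, each $d_1$ admits at most $d_1^{n-2}\prod_{p\mid d_1}\omega_p$ points $\nu$. Here $\omega_p=C$ if $p\mid bd_0$, and $\omega_p=C/p$ otherwise, for a constant $C$. Put $\sigma=1-1/\log\ell$. Since $bd_0$ has $O(\ell)$ prime factors,
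\[
\sum_{p\mid bd_0}p^{-\sigma}\ll\sum_{p\le\ell}p^{-1}+\ell^{1-\sigma}\ll\log\log\ell.
\]
So the number of pairs $(d_1,\nu)$ is at most
\[
(R/d_0)^{n-2+\sigma}\prod_p\Bigl(1+\frac{\omega_p}{p^\sigma-1}\Bigr)\ll(R/d_0)^{n-2+\sigma}(\log\ell)^{O(1)}.
\]

Next we count the triples $(x,b,d_0)$ with $R_0/2<d_0\le R_0$. By Lemmas~\ref{lem:onZ} and~\ref{lem:div}, their number is
\[
\ll\sum_{b\ge1}\bigl(R_0(\Delta R_0/b)^{n-2}+(\Delta R_0/b)^{n-1}\ell^{1+\eps}\bigr)
\ll R_0^{n-1}\bigl(\Delta^{n-2}+\Delta^{n-1}\ell^{1+\eps}\bigr).
\]
We multiply the two bounds and sum over $R_0=2^{-i}R$. As $\sum_{i\ge0}2^{-i(1-\sigma)}\ll\log\ell$, this proves \eqref{eq:tail}.

By \eqref{eq:rho}, there are only $O(R^{n-1})$ pairs $(d,\nu)$ in all. Hence the sum in the proposition is
\begin{align*}
&\ll R^{n-1}\sum_{\Delta=1,\frac12,\frac14,\dots}\Delta^{-\kappa}\Bigl(\min\{1,\Delta^{n-2}\ell^{1/n}\}+\min\{1,\Delta^{n-1}\ell^{1+1/n}\}\Bigr)\\
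&\ll R^{n-1}\Bigl(\ell^{\frac{\kappa}{n(n-2)}}+\ell^{\frac{(n+1)\kappa}{n(n-1)}}\Bigr).
\end{align*}
Both exponents are less than $\theta$, because $\kappa<n-2$.
\end{proof}

\subsection{The average over all neighbours}
Let $t$ be $1$ or a prime. For fixed $e\ge1$, let $\Sigma_t(R,T)$ be the number of triples $(d,\nu,y)$ with
\[
d\le R,\quad t\mid d,\quad\nu\in Z(d),\quad y\in L_\nu,\quad q(y)=e^2,\quad|y|\le T.
\]
Let $\Sigma_t^*(R,T)$ be the corresponding sum of volumes in the sets $\mathcal Y(\nu,e)$. Both vanish if $R<1$ or $T<e$.

\begin{prop}\label{prop:average}
There is $\eta\in(0,1)$ such that the following hold uniformly for $R,T\ge1$ and $e\ge1$.
\begin{enumerate}
\item If each $W_\nu$ is a weight of size $T$ and complexity $K$ on $L_\nu$, then
\[
\sum_{d\le R}\ \sum_{\nu\in Z(d)}\bigl|r(\nu,e;W_\nu)-r^*(\nu,e;W_\nu)\bigr|\ll K^A(RT)^{n-1}T^{-2\eta}(\log2R)^\theta.
\]
\item Both $\Sigma_t(R,T)$ and $\Sigma^*_t(R,T)$ are $\ll t^{-\eta}(RT)^{n-1}\bigl(1+T^{-\eta}(\log2R)^\theta\bigr)$.
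\end{enumerate}
\end{prop}

\begin{proof}
Put $\eta_1=\eta_0/(2A)$. For the lattices with $\lambda\ge T^{-\eta_1}$, both claims follow from Lemma~\ref{lem:circle} and \eqref{eq:rho}. For each other lattice, Lemmas~\ref{lem:crude} and~\ref{lem:circle} bound the count and the volume by
\[
\ll T^{n-1+\eps}\lambda^{-j}\le T^{n-1+\eps-\eta_1/4}\lambda^{-(\kappa-1/4)}.
\]
By H\"older's inequality, Proposition~\ref{prop:moment} and \eqref{eq:rho},
\[
\sum_{d\le R,\ t\mid d}\ \sum_{\nu\in Z(d)}\lambda(L_\nu)^{-(\kappa-1/4)}\ll t^{-1/(4\kappa)}R^{n-1}(\log2R)^\theta.
\]
Any sufficiently small $\eta$ is therefore admissible.
\end{proof}

\section{Summations}\label{sec:sum}

Let $B\ge2$. Put $\Phi(T)=1+T^{-\eta}(\log B)^\theta$ for $T\ge1$, and $\Phi(T)=0$ for $T<1$. If $T\ll B$ runs through a geometric progression of fixed ratio, then
\begin{equation}\label{eq:Phi}
\sum_T\Phi(T)\ll\log B.
\end{equation}
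For finite $m$, there are $O(T^{1/m})$ integers up to $T$ that are $m$-full. Summing over the possible powers of the primes in $S$, and of $p\notin S$, we get
\begin{equation}\label{eq:mfull}
\#\{e\in\cM\mid e\le T\}\ll T^{1/m},\qquad\#\{e\in\cM\mid e\le T,\ p\mid e\}\ll T^{1/m}/p.
\end{equation}

\subsection{Points close to the exceptional divisor}

\begin{lemma}\label{lem:nearE}
There is $\gamma>0$ such that, for $0<\Delta<1$, the number of $u\in U(\QQ)$ with $\varphi(u)\ne0$, $H(u)\le B$ and $\delta(u)\le\Delta$ is $O(\Delta^{\gamma/2}B\log B)$.
\end{lemma}

\begin{proof}
We use Proposition~\ref{prop:param} and divide the points into classes
\[
R/2<d\le R,\qquad T/2<|y|\le T,\qquad\delta_\infty\asymp\Delta_\infty,\qquad\delta_p=\Delta_p\quad(p\in S).
\]
Here $R$, $T$ and $\Delta_\infty^{-1}$ are nonnegative powers of $2$, and $\Delta_p^{-1}$ is a nonnegative power of $p$. Put $\Delta_*=\prod_v\Delta_v$, so that $\Delta_*\ll\Delta$. By \eqref{eq:delta}, the height condition gives
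\begin{equation}\label{eq:class}
R^{n-1}T^a\Delta_*^{1/m}\ll B.
\end{equation}

The integer $e$ is divisible by $\prod_{p\in S}\Delta_p^{-1}$, and the quotient is an element of $\cM$ of size $O(\Delta_*T)$. Thus $T\gg1/\Delta_*$, and hence $RT\ll B$. There are $O((\Delta_*T)^{1/m})$ possible values of $e$. For finite $m$ this follows from \eqref{eq:mfull}. For $m=\infty$, all prime factors of $e$ lie in $S$, and $|e|_p\asymp\Delta_p$ because $\norm{s_D}_p\gg1$ on the support of $\varphi_p$.

Fix $e$, and choose $\gamma>0$ with $\gamma\le1/\#S_\infty$ and $\gamma(A(n+2)+1)\le\eta$. At a place $v$ where $\Delta_v$ is smallest, we have
\[
|F(y)|_v\ll\Delta_*^\gamma\norm y_v^k,\qquad|e|_v\ll\Delta_*^\gamma\norm y_v.
\]
We majorise the first condition by a weight $W$ of size $2T$ and complexity $K\ll\Delta_*^{-\gamma(n+2)}$. We take $W$ to be supported where a condition of the same form holds, where $|y|\asymp T$, and where $y$ is primitive at the primes in $S$.

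As $Z$ is smooth, $(q,F)$ is a submersion along the punctured cone over $Z(\QQ_v)$. By compactness, the condition on $F$ therefore saves a factor $O(\Delta_*^\gamma)$ in the bound for the $v$-adic density. Note that $L_{\nu,p}=\Lambda_p$ for $p\in S$, so this is uniform in $\nu$. Thus $r^*(\nu,e;W)\ll\Delta_*^\gamma T^{n-1}$. Also $K^AT^{-\eta}\ll\Delta_*^\gamma$, because $T\gg1/\Delta_*$. By Proposition~\ref{prop:average}(1), the class has
\[
\ll\Delta_*^\gamma(\Delta_*T)^{1/m}(RT)^{n-1}\Phi(T)
\]
elements. We sum over $R$ using \eqref{eq:class}, and then over $T$ using \eqref{eq:Phi}. This gives $O(\Delta_*^\gamma B\log B)$. Finally, the sum of $\Delta_*^\gamma$ over all $(\Delta_v)_v$ with $\Delta_*\ll\Delta$ is $O(\Delta^{\gamma/2})$.
\end{proof}

This allows us to simplify the data in Theorem~\ref{thm:main}. The constant $c$ varies continuously under uniform approximation of the $\varphi_v$ and of the metrics. By monotonicity of $N(B)$, we may assume that they are smooth at $\infty$ and locally constant at $p\in S$. For $m=\infty$, we keep the approximations to $\varphi_p$ supported in a fixed compact set disjoint from $D$.

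By Lemma~\ref{lem:nearE} and dominated convergence in $\sigma_v$, we may further assume that $\varphi_v$ vanishes near $E(\QQ_v)$ for every $v\in S_\infty$. By linearity, we may assume that $\varphi_v\le1$, and that $h_p$ is constant on the support of $\varphi_p$ for $p\in S$. We make these assumptions from now on.

Then $h\asymp1$ on the support of $\varphi_S$. Suppose that $m=\infty$ and that $y$ is primitive at the primes in $S$. By \eqref{eq:delta}, $\varphi_S(y/e)\neq0$ then forces $|e|_p\gg1$ for $p\in S$. So we may replace $\cM$ by a finite subset, and \eqref{eq:mfull} holds in this case too.

\subsection{The coprimality conditions}
Fix a smooth function $g\colon(0,\infty)\to[0,1]$ with compact support. Implied constants may now depend on $g$. For $\max S\le P\le\infty$, put
\[
N_P=\sum_{d\in\cN}\ \sum_{\nu\in Z(d)}\ \sum_{e\in\cM}\ \sum_{\substack{y\in L_\nu,\ q(y)=e^2\\(C_p)\text{ for all }p\le P}}\varphi_S(y/e)\,g\Bigl(\frac{d^{n-1}|y|^ah(y/e)}B\Bigr).
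\]
Define $N_P^*$ in the same way, with the inner sum replaced by the integral over $\mathcal Y(\nu,e)$. By Proposition~\ref{prop:param},
\[
N_\infty=\sum_{u\in U(\QQ)}\varphi(u)\,g(H(u)/B),\qquad N_\infty^*=\int_{U(\Ad)}\varphi\,g(H/B)\,\mathrm d\mu.
\]

We divide the sums into dyadic ranges $R/2<d\le R$. In such a range $|y|\asymp T$ and $e\le|y|\le T$, where $T=C(B/R^{n-1})^{1/a}$ for a constant $C$. Only ranges with $T\ge1$ occur, and
\begin{equation}\label{eq:RT}
T^{1/m}(RT)^{n-1}\ll B.
\end{equation}

\begin{lemma}\label{lem:sieve}
Both $N_P-N_\infty$ and $N_P^*-N_\infty^*$ are $O(P^{-\eta}B\log B)$.
\end{lemma}

\begin{proof}
Fix a dyadic range and a prime $p>P$. We count the quadruples $(d,\nu,e,y)$ that violate $(C_p)$. Each of them falls under one of three cases. We use Proposition~\ref{prop:average}(2), \eqref{eq:mfull} and \eqref{eq:RT} throughout.

\emph{Case 1: $p\nmid d$ and $dy\in p\Lambda_p$.} Then $y/p\in L_\nu$ and $p\mid e$. Applying the bound for $\Sigma_1(R,T/p)$ to each $e/p$, we find $O(p^{1-n}B\,\Phi(T/p))$ quadruples.

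\emph{Case 2: $dy\notin p\Lambda_p$, and $p$ divides $e$ and $F_\nu(y)$.} Then $x=dy$ satisfies $dp\mid F(x)$ and $(dp)^2\mid q(x)$. Let $\nu'\in Z(dp)$ be given by $x$ at $p$, and by $\nu$ at the other primes. By Lemma~\ref{lem:kneser}(1), $\nu'$ reduces to $\nu$ and $y/p\in L_{\nu'}$. So the quadruple is determined by $(dp,\nu',e/p,y/p)$. There are $O(T^{1/m}/p)$ choices for $e$, and $p\le T$. The bound for $\Sigma_p(Rp,T/p)$ now gives $O(p^{-1-\eta}B\,\Phi(T/p))$ quadruples.

\emph{Case 3: $p\mid d$ and $dy\in p\Lambda_p$.} Let $\nu_1$ be the reduction of $\nu$ modulo $d_1=d/p$. Then $y\in L_{\nu_1}$ by \eqref{eq:L}. Each $(d_1,\nu_1,e,y)$ comes from $O(p^{n-2})$ points $\nu$. If $p\nmid d_1$ and $y\notin pL_{\nu_1}$, it comes from only $O(p^{n-3})$ points by \eqref{eq:hyp}, because $\langle y,\nu\rangle\equiv0\bmod p$. For each $e$, the number of quadruples is therefore
\[
\ll p^{n-3}\,\Sigma_1(R/p,T)+p^{n-2}\,\Sigma_p(R/p,T)+p^{n-2}\,\Sigma_1(R/p,T/p),
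\]
where the last term occurs only if $p\mid e$, and refers to $e/p$. The sum over $e$ is $O(p^{-1-\eta}B(\Phi(T)+\Phi(T/p)))$.

Summing over the ranges by \eqref{eq:Phi}, and then over $p>P$, proves the first claim. The three constructions also apply to adelic $y$, and division by $p$ preserves the adelic measures. With $\Sigma_t^*$ in place of $\Sigma_t$, we obtain the second claim.
\end{proof}

\subsection{Comparison with the volume}

\begin{prop}\label{prop:compare}
As $B\to\infty$, we have $N_\infty=N_\infty^*+o(B\log B)$.
\end{prop}

\begin{proof}
Fix a finite $P$, a dyadic range, and $e\le T$. We check that the summand of $N_P$ comes from a weight of size $T$ and complexity $O_P(1)$ on $L_\nu$.

For $v\in S_\infty$, the function $\varphi_v$ vanishes near $E$, so it is a function of $(y:e)\in Y(\QQ_v)$. For $p\in S$ and primitive $y$, it depends only on $(y,e)$ modulo a fixed power of $p$, and $h_p$ is constant on its support. The conditions $(C_p)$ with $p\le P$ are periodic modulo $\prod_{p\le P}p$. At the real place, we extend $\varphi_\infty$ and $h_\infty$ smoothly to a small neighbourhood in $\PP^{n+1}(\RR)$ of the support of $\varphi_\infty$, keeping $\varphi_\infty$ compactly supported and $h_\infty\asymp1$. The resulting function of $y/T$ is supported where $|y|\asymp T$, and its derivatives are bounded uniformly in $d$, $e$ and $B$.

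By Proposition~\ref{prop:average}(1), \eqref{eq:mfull} and \eqref{eq:RT}, this range contributes $O_P(BT^{-2\eta}(\log B)^\theta)$ to $N_P-N_P^*$. The values $T\ge1$ form a geometric progression. Together with Lemma~\ref{lem:sieve}, this gives
\[
N_\infty-N_\infty^*=O_P\bigl(B(\log B)^\theta\bigr)+O\bigl(P^{-\eta}B\log B\bigr).
\]
As $\theta<1$ and $P$ is arbitrary, the proposition follows.
\end{proof}

\section{The leading constant}\label{sec:const}

We evaluate the volume by the method of \cite{CLT10}.

\begin{prop}\label{prop:volume}
With $c$ as in Theorem~\ref{thm:main}, we have
\[
\int_{\{u\in U(\Ad)\mid H(u)\le B\}}\varphi\,\mathrm d\mu=(c+o(1))B\log B.
\]
\end{prop}

\begin{proof}
Consider $\Xi(s)=\int_{U(\Ad)}\varphi H^{-1-s}\,\mathrm d\mu=\prod_v\Xi_v(s)$, where
\[
\Xi_v(s)=\int_{X(\QQ_v)}\varphi_v\,\norm{s_D}_v^{as+1/m-1}\,\norm{s_E}_v^{(n-1)s}\,\mathrm d\tau_v.
\]
For $p\notin S$, each residue disc of $\mathcal X(\ZZ_p)$ has measure $p^{-n}$, and $\mathcal D$ and $\mathcal E$ are smooth and transversal. Hence
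\[
p^n\,\Xi_p(s)=\#U(\FF_p)+I_D\,\#(\mathcal D\setminus\mathcal E)(\FF_p)+I_E\,\#(\mathcal E\setminus\mathcal D)(\FF_p)+I_DI_E\,\#(\mathcal D\cap\mathcal E)(\FF_p),
\]
where
\[
I_D=(p-1)\sum_{i\ge m}p^{-i(1/m+as)},\qquad I_E=(p-1)\sum_{l\ge1}p^{-l(1+(n-1)s)},
\]
and $I_D=0$ if $m=\infty$. The first cardinality is $p^n+O(p^{n-2})$, the next two are $p^{n-1}+O(p^{n-3/2})$, and the last is $\rho(p)\ll p^{n-2}$. So there is $\gamma>0$ such that
\[
\Xi_p(s)=1+p^{-1-mas}+p^{-1-(n-1)s}+O(p^{-1-\gamma})\qquad(\Re s>-\gamma),
\]
where the term $p^{-1-mas}$ is omitted if $m=\infty$. As $\Xi_p(0)=\sigma_p$, the products in Theorem~\ref{thm:main} converge absolutely.

Let $m$ be finite. After decreasing $\gamma$, the factors at $v\in S_\infty$ are holomorphic for $\Re s>-\gamma$. In that half-plane,
\[
\Xi(s)=\zeta(1+mas)\,\zeta(1+(n-1)s)\,G(s),
\]
where $G$ is holomorphic and $G(0)=\sigma_\infty\prod_p(1-1/p)^2\sigma_p$.

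Let $m=\infty$. The factors at $p\in S$ are holomorphic, because $\varphi_p$ vanishes near $D$. So $\prod_p\Xi_p(s)$ is $\zeta(1+(n-1)s)$ times a holomorphic function whose value at $0$ is $\prod_p(1-1/p)\sigma_p$. In local coordinates along $D(\RR)$, we see that $\Xi_\infty$ continues to $\Re s>-\gamma$ with at most a simple pole at $0$. Its residue is $\sigma_\infty/(n-1)$, by the definition of $\tau_D$.

In both cases the integral $\Xi(s)$ converges for $\Re s>0$, and $s^2\Xi(s)$ extends holomorphically to $\Re s>-\gamma$ with value $c$ at $0$. Since $\varphi\mu$ is a nonnegative measure, Delange's Tauberian theorem \cite{Del} gives the claim. (If $c=0$, apply it to $\Xi(s)+\zeta(1+s)^2$.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:compare} and~\ref{prop:volume} and partial summation,
\[
\sum_{u\in U(\QQ)}\varphi(u)\,g(H(u)/B)=\Bigl(c\int_0^\infty g(t)\,\mathrm dt+o(1)\Bigr)B\log B.
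\]
We approximate the indicator function of $(1/2,1]$ from above and below by such functions $g$. This gives $N(B)-N(B/2)=(c/2+o(1))B\log B$. As $H$ is bounded below, summing over $B,B/2,B/4,\dots$ completes the proof.
\end{proof}

\end{document}
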